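\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}
\title{Surface-induced anisotropy and energy barrier of magnetic nanoparticles beyond perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the anisotropy induced by the N\'eel surface interaction in a spherical nanoparticle with a simple cubic lattice, allowing for arbitrarily strong spin noncollinearity. There are always exactly eight ground states, magnetized along the cube diagonals. For diameter $N$, exchange $J$, N\'eel constant $|L|\le J$, and $g=N|L|/J$, we prove that the effective anisotropy energy is $JN[g^2/(1+g^2)](\nu_x^4+\nu_y^4+\nu_z^4-1/3)$ and the energy barrier is $JN\ln(1+g^2)$, both up to absolute constant factors. The known volume law is the limit $g\ll1$. For $g\gg1$ the barrier exceeds the entire range of the effective one-spin potential.
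\end{abstract}

\maketitle

An atom at the surface of a magnet lacks some of its neighbors and therefore feels a strong anisotropy, the N\'eel surface anisotropy (NSA) \cite{neel}. In a particle of cubic symmetry the NSA cancels as long as the spins are parallel, and only their canting can select an easy direction. Garanin and Kachkachi \cite{gk} calculated this effect for a sphere of ${\cal N}$ atoms and linear size $N$ on the simple cubic (sc) lattice. To second order in the N\'eel constant $L$, the energy depends on the direction $\bm\nu$ of the global magnetization as
\begin{equation}
{\cal E}_2=\kappa\frac{L^2{\cal N}}{6J}\,(\nu_x^4+\nu_y^4+\nu_z^4),\qquad\kappa\simeq0.535,
\label{GK}
\end{equation}
where $J$ is the exchange. The expansion parameter is
\begin{equation}
g\equiv N|L|/J,
\end{equation}
so that Eq.~(\ref{GK}) fails for large particles however weak the NSA is.

Later work treated other lattices, shapes, and core anisotropies \cite{kb,yanes} and the spin profile seen by neutrons \cite{adams}. Garanin \cite{gar} solved the second-order problem for cubes, including screening by a core anisotropy and a field. These analytical results all assume weak canting. Beyond it the evidence is numerical. Simulations of a related model found $\langle111\rangle$ easy axes at strong surface anisotropy \cite{berger}. In large cubes, Ref.~\cite{gar} found a size-independent spin pattern, as well as instabilities and multivalued constrained energies that were left without an analytical description.

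In this Letter we treat the model of Ref.~\cite{gk} on the lattice with no restriction on $g$. We find its ground states and obtain matching upper and lower bounds on the effective anisotropy and on the energy barrier. Several tools are borrowed. Convexity of a gradient energy in the squared amplitude is familiar from Ref.~\cite{bbl}. Factoring out a positive solution was used to prove uniqueness for vector fields in Ref.~\cite{insz} and, with a uniaxial boundary anisotropy, in Ref.~\cite{dms}. The logarithmic line tension caused by a double-well boundary potential was established for a scalar continuum field in Ref.~\cite{abs}.

We consider unit vectors ${\bf m}_i$ on a finite part of the sc lattice. Let $q_{i\alpha}=0,1,2$ be the number of neighbors of site $i$ along the axis $\alpha$. Up to a constant, the Hamiltonian of Ref.~\cite{gk} is
\begin{align}
{\cal H}&=\frac J2\|\delta{\bf m}\|^2+\sum_{i\alpha}V_{i\alpha}m_{i\alpha}^2,\label{H}\\
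V_{i\alpha}&=\frac L2\Big(q_{i\alpha}-\frac13\sum_\beta q_{i\beta}\Big).\nonumber
\end{align}
Here $J>0$, $\delta f=f_i-f_j$ on a bond $b=\langle ij\rangle$, and $\|\delta f\|^2=\sum_b|\delta f|^2$. We also write $(f,h)=\sum_if_ih_i$, $\|f\|^2=(f,f)$, and $(Df)_i=\sum_j(f_i-f_j)$, where $j$ runs over the neighbors of $i$. The potential $V$ vanishes outside the set $S$ of surface sites, and $|V_{i\alpha}-V_{i\beta}|\le|L|$. The spherical particle consists of the sites of an $N\times N\times N$ cube at distance $r\le R=(N-1)/2$ from its center.

Let $E_0=\min{\cal H}$ and ${\bf M}={\cal N}^{-1}\sum_i{\bf m}_i$. As in Ref.~\cite{gk}, the effective potential $E(\bm\nu)$ is the infimum of ${\cal H}$ over the states with ${\bf M}$ directed along $\bm\nu$. The barrier $U$ between two distinct ground states is the infimum, over continuous paths joining them, of the largest value of ${\cal H}-E_0$ on the path. Below, $c$ and $C$ are positive absolute constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. Our results are the following.

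(A) {\em Let the particle be connected and invariant under permutations of the axes, with $V\not\equiv0$. For any size and any $L/J$ it has exactly eight ground states $(\pm\phi_x,\pm\phi_y,\pm\phi_z)$, where all $\phi_{i\alpha}>0$. Their magnetizations point exactly along $[\pm1,\pm1,\pm1]$.}

(B) {\em There is an absolute constant $N_0$ such that for spheres with $N\ge N_0$ and $0<|L|\le J$, and for all $\bm\nu$,}
\begin{equation}
E(\bm\nu)-E_0\asymp K\Big(\sum_\alpha\nu_\alpha^4-\frac13\Big),\quad K\equiv\frac{JNg^2}{1+g^2}.
\label{B}
\end{equation}

(C) {\em For the same spheres and any two distinct ground states,}
\begin{equation}
U\asymp JN\ln(1+g^2).
\label{C}
\end{equation}

We begin with (A). Replacing every $m_{i\alpha}$ by its modulus does not raise ${\cal H}$. For nonnegative components, ${\cal H}$ is a convex function of $\rho_{i\alpha}=m_{i\alpha}^2$, because $-\sqrt{\rho\rho'}$ is convex, and the constraints $\sum_\alpha\rho_{i\alpha}=1$ are linear. We may thus average a minimizing $\rho$ over the six permutations of the axes, acting on sites and components together. This gives a symmetric ground state $\bm\phi$ with $\phi_{i\alpha}\ge0$ and $\|\phi_\alpha\|^2={\cal N}/3$. Its three components have the same mean value $\mu\ge1/3$, so it is magnetized along $[1,1,1]$. The equilibrium conditions read
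\begin{align}
&A_\alpha\phi_\alpha=0,\qquad A_\alpha\equiv\frac J2D+V_\alpha-\lambda,\label{EL}\\
&\lambda_i=\frac J4\sum_j|\bm\phi_i-\bm\phi_j|^2+\sum_\beta V_{i\beta}\phi_{i\beta}^2.\nonumber
\end{align}
If $\phi_\alpha$ vanished at one site, it would vanish at the neighbors and hence everywhere. Thus $\phi_{i\alpha}>0$. Since $\sum_i\lambda_i=E_0$, the excess energy of an arbitrary state is exactly
\begin{equation}
X\equiv{\cal H}-E_0=\sum_\alpha(m_\alpha,A_\alpha m_\alpha).
\label{X}
\end{equation}
Substituting $V_\alpha-\lambda=-(J/2)D\phi_\alpha/\phi_\alpha$, one finds
\begin{equation}
(f,A_\alpha f)=\frac J2\sum_b\phi_{i\alpha}\phi_{j\alpha}\big[\delta(f/\phi_\alpha)\big]^2\ge0.
\label{GS}
\end{equation}
Every ground state therefore has $m_\alpha=a_\alpha\phi_\alpha$ with constants $a_\alpha$, and normalization requires $\sum_\alpha(1-a_\alpha^2)\phi_\alpha^2\equiv0$.

By symmetry the matrix $(\phi_\alpha^2,\phi_\beta^2)$ has a common diagonal entry $p$ and a common off-diagonal entry $p'>0$. Its lowest eigenvalue is $p-p'$, so that for any numbers $k_\alpha$
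\begin{equation}
\Big\|\sum_\alpha k_\alpha\phi_\alpha^2\Big\|^2\ge\frac\Delta2\sum_\alpha k_\alpha^2,\qquad\Delta\equiv\|\phi_x^2-\phi_y^2\|^2.
\label{Gram}
\end{equation}
If $\Delta=0$, then $\bm\phi\equiv(1,1,1)/\sqrt3$ and Eq.~(\ref{EL}) forces $V\equiv0$. Hence $\Delta>0$ and $a_\alpha=\pm1$, which proves (A).

From now on the particle is a sphere with $N\ge N_0$ and $0<|L|\le J$. To make the last argument quantitative we need the spectral gap of $A_\alpha$ and the size of $\Delta$. With $w_i=R+1-r_i$, one has the weighted Poincar\'e inequality (a lattice form of that in Ref.~\cite{bs}) and the trace inequality,
\begin{align}
\min_a\|f-a\|^2&\le C\sum_bw_iw_j(\delta f)^2\le CN^2\|\delta f\|^2,\label{P}\\
\sum_{i\in S}f_i^2&\le C\big(\|f\|^2/N+\|f\|\,\|\delta f\|\big).\label{T}
\end{align}
To verify them, take a site with $r>0.95R$. One of its coordinates exceeds $R/2$ in modulus, say $x>R/2$. Consider the part $x\ge R/4$ of its row along $x$, numbered $d=0,1,\dots$ from the outer end. There $w\ge c(1+d)$, and the segment $R/4\le x\le R/3$ lies in the inner ball $r\le0.95R$. Apply Hardy's inequality \cite{hlp}, $\sum h_d^2\le4\sum(d+1)^2(h_d-h_{d+1})^2$, to $f-a$ multiplied by a cutoff that falls to zero on this segment. Summing over rows reduces Eq.~(\ref{P}) to the ordinary Poincar\'e inequality in the inner ball, where $w\asymp N$. Each surface site is the end of such a row. Averaging $f_0^2\le f_d^2+\sum|\delta(f^2)|$ over $d$ and summing over rows gives Eq.~(\ref{T}).

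Symmetry implies $\sum_iV_{i\alpha}=0$, and $S$ has at most $CN^2$ sites. Equations (\ref{P}) and (\ref{T}) then yield
\begin{equation}
|(V_\alpha,f)|\le CJg\sqrt N\,\|\delta f\|.
\label{Vf}
\end{equation}
Collinear states have ${\cal H}=0$, so $E_0\le0$. Using Eq.~(\ref{Vf}) with $f=\phi_\alpha^2$, we obtain
\begin{equation}
\|\delta\bm\phi\|^2\le Cg^2N,\qquad|E_0|\le CJNg^2.
\label{apriori}
\end{equation}

The gap follows from the pointwise bound
\begin{equation}
\phi_{i\alpha}\ge c\,w_i/N,
\label{Hopf}
\end{equation}
which holds uniformly in $g$. Indeed, Eq.~(\ref{EL}) shows that $D\phi_\alpha\ge0$ outside $S$ and $D\phi_\alpha\ge-2\phi_\alpha$ on $S$. In particular, $\phi_{j\alpha}\le8\phi_{i\alpha}$ for neighbors. Let $h_\alpha$ solve $Dh_\alpha=0$ for $r<3R/4$ with boundary values $\phi_\alpha$. The maximum principle gives $\phi_\alpha\ge h_\alpha$ and $\sum_\alpha h_\alpha\ge1$. At a central site with $x=y=z$ the three $h_\alpha$ coincide and are thus at least $1/3$. Harnack's inequality \cite{lawler} states that the values of a positive lattice harmonic function on a ball are comparable, up to a constant factor, throughout a concentric ball smaller by a fixed ratio. Hence $\phi_\alpha\ge c$ for $r\le R/2$. The function
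\[
B=e^{-10r^2/R^2}-e^{-10(R-1)^2/R^2}
\]
is nonpositive on $S$ and obeys $DB\le0$ at the other sites with $r>R/2$, provided $N_0$ is large. The maximum principle gives $\phi_\alpha\ge cB$, which proves Eq.~(\ref{Hopf}) for $r\le R-2$. The remaining sites are a bounded number of steps away and are covered by $\phi_{j\alpha}\le8\phi_{i\alpha}$.

Inserting Eq.~(\ref{Hopf}) into Eq.~(\ref{GS}), applying Eq.~(\ref{P}) to $f/\phi_\alpha$, and using $\phi_\alpha\le1$, we arrive at
\begin{equation}
(f,A_\alpha f)\ge\frac{cJ}{N^2}\min_a\|f-a\phi_\alpha\|^2.
\label{gap}
\end{equation}

For large $g$ we also need to know how the excess energy controls a state locally. Let $\eta=\cos\vartheta$ and $\eta'=\sin\vartheta$, with any function $0\le\vartheta_i\le\pi/2$. Direct expansion gives the standard localization identity \cite{cfks}
\begin{align*}
&\sum_\alpha\big[(\eta m_\alpha,A_\alpha\eta m_\alpha)+(\eta'm_\alpha,A_\alpha\eta'm_\alpha)\big]\\
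&\quad=X+\frac J2\sum_b{\bf m}_i\cdot{\bf m}_j\big[(\delta\eta)^2+(\delta\eta')^2\big].
\end{align*}
Fix an axis $\gamma$, write $A_\alpha=A_\gamma+V_\alpha-V_\gamma$ in the first term, and use
\[
\sum_\alpha(\eta m_\alpha,A_\gamma\eta m_\alpha)=(\eta,A_\gamma\eta)+\frac J2\sum_b\eta_i\eta_j|\delta{\bf m}|^2.
\]
The terms $(\eta,A_\gamma\eta)$ and $(\eta'm_\alpha,A_\alpha\eta'm_\alpha)$ are nonnegative by Eq.~(\ref{GS}). Dropping them leaves
\begin{align}
\frac J2\sum_b\eta_i\eta_j|\delta{\bf m}|^2&+\sum_{i\alpha}\eta_i^2(V_{i\alpha}-V_{i\gamma})m_{i\alpha}^2\nonumber\\
&\le X+\frac J2\|\delta\vartheta\|^2.
\label{loc}
\end{align}

We apply this in the region $\Omega$ within a distance $R/100$ of the surface point $R(1,3,9)/\sqrt{91}$. There the outward neighbor along $\alpha$ is missing precisely when $R^2-r^2<2r_\alpha+1$, so that $q_x\ge q_y\ge q_z$. Take $\gamma=z$ for $L>0$ and $\gamma=x$ for $L<0$. Then $V_\alpha\ge V_\gamma$ throughout $\Omega$. Call a site pinned if $V_\alpha-V_\gamma=|L|/2$ for both $\alpha\ne\gamma$. This happens when $R^2-r^2$ lies in $[2y+1,2z+1)$ for $L>0$, and in $[2x+1,2y+1)$ for $L<0$. A step along $x$ changes $R^2-r^2$ by about $2x$, which is less than the width of either interval. Every surface site in the central part of $\Omega$ is therefore a bounded number of steps from a pinned site. No averaging over atomic terraces is needed.

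Choose $\eta=1$ in the central half of $\Omega$ and $\eta=0$ outside $\Omega$, with $\|\delta\vartheta\|^2\le CN$. Well inside the central half take a block $P$ of $n\times n$ columns parallel to $z$, each consisting of its top $n$ sites, with $n\asymp N$. Label the sites by $(x,y,d)$, where $d=0,\dots,n-1$ is the depth in the column, and let $\nabla$ denote nearest-neighbor differences in these labels. Adjacent columns differ in height by at most one, so each such difference involves at most two lattice bonds. Put $u=1-m_\gamma^2$ and $\ell=J/|L|=N/g\ge1$. Since $|\delta\sqrt u|\le|\delta{\bf m}|$, the value of $u$ at a top site is bounded by a constant times its value at a nearby pinned site plus the sum of $|\delta{\bf m}|^2$ between them. Equation (\ref{loc}) thus gives
\begin{equation}
Y\equiv\sum_P|\nabla{\bf m}|^2+\frac1\ell\sum_{P,\,d=0}u\le C\Big(\frac XJ+N\Big).
\label{Y}
\end{equation}
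In each column we apply to $h=\sqrt u$ the Cauchy--Schwarz inequality and Hardy's inequality in the form $\sum_{d\ge1}(h_d-h_0)^2/d^2\le4\sum(\delta h)^2$. With $\langle\cdots\rangle_d$ denoting the average over the layer $d$, this yields
\begin{equation}
\langle u\rangle_d\le\frac{2(d+\ell)Y}{n^2},\qquad\sum_P\frac u{(d+\ell)^2}\le8Y.
\label{Hardy}
\end{equation}
In physical terms, the pinned surface acts at depth $d$ like a bulk anisotropy of order $J/(d+\ell)^2$.

We can now show that
\begin{equation}
\Delta\ge cN^3g^2/(1+g^2).
\label{Delta}
\end{equation}
For ${\bf m}=\bm\phi$ one has $Y\le CN$ and $\langle u\rangle_d\le C(1/g+d/N)$. This is below $1/4$ if $d\le cN$ and $g\ge g_1$, a large absolute constant. In these layers $\langle\phi_\gamma^2-\phi_\beta^2\rangle_d\ge1-2\langle u\rangle_d\ge1/2$ for $\beta\ne\gamma$, and Eq.~(\ref{Delta}) follows.

For $g\le g_1$ we use the trial state
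\[
m_\alpha^2=\frac13+\tau\,\frac{r_\alpha^2-r^2/3}{R^2},\qquad m_\alpha>0,\quad|\tau|\le\frac14.
\]
Its exchange energy is at most $CJN\tau^2$. Since $2-q_{i\alpha}$ counts the ends of the rows along $\alpha$, its anisotropy energy is a Riemann sum over the projected disk, equal to $-(\pi/2)L\tau R^2[1+o(1)]$ for large $R$. The choice $\tau=cg\,{\rm sgn}L$ with small $c$ gives $E_0\le-cJNg^2$. On the other hand, for $f=\phi_x^2-\phi_y^2$, symmetry and the Cauchy--Schwarz inequality give
\[
E_0\ge\sum_{i\alpha}V_{i\alpha}\Big(\phi_{i\alpha}^2-\frac13\Big)\ge-CJg\Big(\sum_Sf^2\Big)^{1/2}.
\]
Thus $\sum_Sf^2\ge cg^2N^2$. Equations (\ref{T}) and (\ref{apriori}) turn this into $cg^2N^2\le\Delta/N+g\sqrt{N\Delta}$, which completes the proof of Eq.~(\ref{Delta}).

For an arbitrary state write $m_\alpha=a_\alpha\phi_\alpha+\xi_\alpha$ with $(\xi_\alpha,\phi_\alpha)=0$, so that $|a_\alpha|\le\sqrt3$. Equations (\ref{X}) and (\ref{gap}) give $\|\bm\xi\|^2\le CN^2X/J$. At every site
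\[
\Big|\sum_\alpha(1-a_\alpha^2)\phi_\alpha^2\Big|=\Big|\sum_\alpha\xi_\alpha(m_\alpha+a_\alpha\phi_\alpha)\Big|\le C|\bm\xi|.
\]
Combining this with Eqs.~(\ref{Gram}) and (\ref{Delta}), we obtain
\begin{equation}
X\ge cK\Big[\sum_\alpha(1-a_\alpha^2)^2+\frac{\|\bm\xi\|^2}{\cal N}\Big].
\label{rigid}
\end{equation}
Now $M_\alpha=\mu a_\alpha+{\cal N}^{-1}\sum_i\xi_{i\alpha}$ with $\mu\ge1/3$. Hence ${\bf M}$ lies within $C\sqrt{X/K}$ of one of the vectors $\mu(\pm1,\pm1,\pm1)$. If $\theta_\nu$ is the angle between $\bm\nu$ and the nearest diagonal, it follows that $X\ge cK\theta_\nu^2$. Since
\[
\sum_\alpha\nu_\alpha^4-\frac13=\sum_\alpha\Big(\nu_\alpha^2-\frac13\Big)^2\asymp\theta_\nu^2,
\]
this is the lower bound in (B).

For the upper bound we may take $\bm\nu$ in the positive octant, where $\theta_\nu<1$. Let $O(\bm\theta)$ be the rotation with rotation vector $\bm\theta$ perpendicular to $[1,1,1]$, and let $\bm\theta_\nu$ carry $[1,1,1]$ to $\bm\nu$. For $g\le1$ the state $O(\bm\theta_\nu)\bm\phi$ has the required direction and unchanged exchange energy. Its anisotropy energy is a quadratic form in the entries of $O$. The coefficients $(V_\alpha,\phi_\beta\phi_{\beta'})$ are at most $CJNg^2$ in modulus, by Eqs.~(\ref{Vf}) and (\ref{apriori}). The first derivative with respect to the angle vanishes at the ground state, so $X\le CJNg^2\theta_\nu^2$.

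For $g\ge1$ we rotate only the interior, ${\bf m}_i=O(\chi_i\bm\theta)\bm\phi_i$. Here $\chi$ falls linearly from 1 at $r=(1-2\epsilon)R$ to 0 at $r=(1-\epsilon)R$ and is constant elsewhere. The surface is untouched, and
\[
X=J\sum_b\bm\phi_i\cdot\big[1-O\big((\chi_j-\chi_i)\bm\theta\big)\big]\bm\phi_j.
\]
The term linear in $\bm\theta$ again vanishes, whence $X\le(J/2)\theta^2\|\delta\chi\|^2\le CJN\theta^2/\epsilon$. The magnetization differs from that of $O(\bm\theta)\bm\phi$ by at most $C\epsilon\theta$. Let ${\bf T}(\bm\theta)$ be the rotation vector carrying $[1,1,1]$ to the direction of ${\bf M}$. For a small absolute $\epsilon$ one has $|{\bf T}(\bm\theta)-\bm\theta|\le\theta/2$ on the disk $\theta\le2\theta_\nu<2$. The map $\bm\theta\mapsto\bm\theta_\nu+\bm\theta-{\bf T}(\bm\theta)$ sends this disk into itself and has a fixed point by Brouwer's theorem. At that point ${\bf M}$ is directed along $\bm\nu$ and $X\le CJN\theta_\nu^2$. This proves (B).

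We turn to the barrier. On a path between distinct ground states some $a_\alpha$ changes sign, and Eq.~(\ref{rigid}) gives $U\ge cK$. This is the lower bound in (C) for $g$ below any fixed constant.

For larger $g$ we may assume, by symmetry, that the reversed component is $m_\gamma$. Set $\Phi=(3m_\gamma-m_\gamma^3)/2$. The path contains a state with $\langle\Phi\rangle_0=0$, and for this state
\[
|\langle\Phi\rangle_d|\le C\sqrt{dY}/n,\qquad\langle|\Phi|\rangle_d\ge1-\langle u\rangle_d.
\]
In view of Eq.~(\ref{Hardy}), every layer with $d+\ell\le cn^2/Y$ has $\langle|\Phi-\langle\Phi\rangle_d|\rangle_d\ge1/2$. The $L^1$ Poincar\'e inequality on an $n\times n$ square, $\sum|\Phi-\langle\Phi\rangle_d|\le Cn\sum|\nabla\Phi|$, shows that $\sum|\nabla\Phi|\ge cn$ within each such layer. In other words, each of them is crossed by a domain wall. On any bond of the layer, $|\nabla\Phi|\le\frac32|\nabla{\bf m}|(u+2|\nabla{\bf m}|)$. As in the Modica--Mortola argument \cite{mm}, this implies
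\[
\frac{|\nabla\Phi|}{d+\ell}\le C\Big[|\nabla{\bf m}|^2+\frac u{(d+\ell)^2}\Big].
\]
Summing over these layers and using Eq.~(\ref{Hardy}), we find
\begin{equation}
Y\ge cn\sum_d\frac1{d+\ell}.
\label{log}
\end{equation}
If $Y\le n\ln g$, the sum includes all $d$ with $d+\ell\le cn/\ln g$ and is at least $\ln(cg/\ln g)$. Thus $Y\ge cN\ln g$ in either case, once $g$ is large. The term $CN$ in Eq.~(\ref{Y}) can then be absorbed, and $U\ge cJN\ln g$.

For the upper bound it suffices to reverse $\phi_z$, since any two ground states are joined by at most three reversals of single components. Consider
\begin{equation}
{\bf m}=\frac{\bf v}{|{\bf v}|},\qquad{\bf v}=(\phi_x+\sin\theta,\ \phi_y,\ \phi_z\cos\theta),
\label{path}
\end{equation}
with $0\le\theta_i\le\pi$. Positivity of $\phi_x$ ensures $|{\bf v}|\ge1$, and therefore $|\delta{\bf m}|\le|\delta\bm\phi|+|\delta\theta|$. For $g\le1$ we increase a uniform $\theta$ from $0$ to $\pi$. Equations (\ref{Vf}) and (\ref{apriori}) give $X\le CJNg^2$ along the whole path.

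For $g\ge1$ we move through the particle a wall that widens with depth. Let $t_i=(s-x_i)/W_i$ with $W_i=w_i+\ell$. Take $\theta=0$ for $t\le-1$, $\theta=\pi$ for $t\ge1$, and interpolate linearly. As $s$ increases, Eq.~(\ref{path}) passes from $\bm\phi$ to $(\phi_x,\phi_y,-\phi_z)$. Neighbors satisfy $|t_i-t_j|\le(1+|t_j|)/W_i$, so bonds with $\delta\theta\ne0$ have $|t|\le3$ at both ends. Let $\vartheta$ rise linearly from $0$ at $|t|\le3$ to $\pi/2$ at $|t|\ge4$. Both $\delta\theta$ and $\delta\vartheta$ are bounded by $C/W$ and vanish unless $|t|\le9$. The shell $k\le R-r<k+1$ contains at most $CN(k+\ell)$ sites with $|t|\le9$, because the area of a spherical zone is proportional to its height. Consequently
\[
\|\delta\theta\|^2+\|\delta\vartheta\|^2\le CN\sum_{0\le k\le R}\frac1{k+\ell}\le CN\ln(1+g).
\]
At most $CN\ell$ surface sites have $|t|\le4$, and their anisotropy energy is bounded by $C|L|N\ell=CJN$. Equation (\ref{loc}) with ${\bf m}=\bm\phi$ then bounds the sum of $|\delta\bm\phi|^2$ over the bonds with $\delta\theta\ne0$ by $CN\ln(1+g)$. On the other bonds the exchange energy does not increase, and at the other surface sites the anisotropy energy is unchanged. Altogether $X\le CJN\ln(1+g)$, which completes the proof of (C).

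For $g\ll1$ both Eq.~(\ref{B}) and Eq.~(\ref{C}) scale as $L^2N^3/J$, in agreement with Eq.~(\ref{GK}). The easy axes of Ref.~\cite{gk} turn out to be exact at all sizes, and its angular dependence survives up to a bounded factor. The volume law does not survive. For $g\gg1$ the effective anisotropy energy is of order $JN$, irrespective of the sign and the strength of the NSA, because the interior can be twisted against a pinned surface. The anisotropy per atom then decreases as $J/N^2$, faster than the usual surface term proportional to $1/N$.

A transition between ground states, however, must also reverse the pinned surface. This requires a wall of length $\sim N$ whose width grows from $\ell$ at the surface to $\sim N$ in the core. As a result,
\begin{equation}
\frac U{\sup_{\bm\nu}E(\bm\nu)-E_0}\asymp\ln g,\qquad g\gg1.
\end{equation}
A barrier read off from the effective one-spin potential is therefore too low by an unbounded factor. Moreover, above some absolute value of $g$ no continuous family of constrained minimizers can exist along an arc joining two diagonals, since it would provide a path lying below $U$. Discontinuities of the constrained minimization, akin to the multivalued solutions reported for cubes \cite{gar}, are thus unavoidable for large spheres.

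We have not determined the numerical prefactors in Eqs.~(\ref{B}) and (\ref{C}); at small $g$ they follow from Eq.~(\ref{GK}). As in Ref.~\cite{gk}, bulk anisotropy and magnetostatics were omitted, and they will eventually cut off the large-$g$ laws. The convexity argument uses the diagonal form of the NSA on the sc lattice. It does not apply to the fcc lattice, where the effective cubic constant has the opposite sign \cite{yanes}. With the values $|L|\sim10$~K and $J\sim10^3$~K quoted for Co in Ref.~\cite{gk}, $g\sim1$ corresponds to $N\sim100$. An NSA ten times stronger brings this scale down to $N\sim10$, so that Eqs.~(\ref{B}) and (\ref{C}) then replace the volume law for particles a few tens of atoms across.

\begin{thebibliography}{99}
\bibitem{neel} L. N\'eel, J. Phys. Radium {\bf 15}, 225 (1954).
\bibitem{gk} D. A. Garanin and H. Kachkachi, Phys. Rev. Lett. {\bf 90}, 065504 (2003).
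\bibitem{kb} H. Kachkachi and E. Bonet, Phys. Rev. B {\bf 73}, 224402 (2006).
\bibitem{yanes} R. Yanes {\em et al.}, Phys. Rev. B {\bf 76}, 064416 (2007).
\bibitem{adams} M. P. Adams, A. Michels, and H. Kachkachi, arXiv:2205.07549.
\bibitem{gar} D. A. Garanin, Phys. Rev. B {\bf 98}, 054427 (2018).
\bibitem{berger} L. Berger, Y. Labaye, M. Tamine, and J. M. D. Coey, Phys. Rev. B {\bf 77}, 104431 (2008).
\bibitem{bbl} R. Benguria, H. Brezis, and E. H. Lieb, Commun. Math. Phys. {\bf 79}, 167 (1981).
\bibitem{insz} R. Ignat, L. Nguyen, V. Slastikov, and A. Zarnescu, arXiv:1708.05040.
\bibitem{dms} G. Di Fratta, A. Monteil, and V. Slastikov, arXiv:2106.15830.
\bibitem{abs} G. Alberti, G. Bouchitt\'e, and P. Seppecher, Arch. Ration. Mech. Anal. {\bf 144}, 1 (1998).
\bibitem{bs} H. P. Boas and E. J. Straube, Proc. Am. Math. Soc. {\bf 103}, 172 (1988).
\bibitem{hlp} G. H. Hardy, J. E. Littlewood, and G. P\'olya, {\em Inequalities} (Cambridge University Press, 1952), Chap.~IX.
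\bibitem{lawler} G. F. Lawler, {\em Intersections of Random Walks} (Birkh\"auser, 1991), Sec.~1.7.
\bibitem{cfks} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, {\em Schr\"odinger Operators} (Springer, 1987), Chap.~3.
\bibitem{mm} L. Modica and S. Mortola, Boll. Unione Mat. Ital. B {\bf 14}, 285 (1977).
\end{thebibliography}

\end{document}
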